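\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\ensuremath{\mathsf{PA}}}
\newcommand{\gl}{\ensuremath{\mathbf{GL}}}
\newcommand{\cl}{\ensuremath{\mathbf{CL}}}
\newcommand{\clh}{\ensuremath{\mathbf{CLH}}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\thr}{\mathrm{thr}}
\newcommand{\clock}{\mathrm{clock}}
\newcommand{\tops}{\mathrm{top}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\up}{{\uparrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The logic of $\Sigma_2$-conservativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conservativity for a class $\Gamma$ of sentences can be formalized in arithmetic and read as a binary modality. The resulting modal logic of Peano Arithmetic has been known since 1991 for every class $\Pi_n$ with $n\geq 1$ and every class $\Sigma_n$ with $n\geq 3$. The cases $\Sigma_1$ and $\Sigma_2$ were left open.

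In this paper we settle the case $\Sigma_2$. We axiomatize the logic by a series of principles, characterize it by a class of finite frames, and show that it is decidable. The logic is the same for all $\Sigma_1$-sound, effectively axiomatized extensions of Peano Arithmetic.
\end{abstract}

\section{Introduction}

A theory may be much stronger than another and still have no new theorems of some simple form. For instance, $\mathrm{I}\Sigma_1$ proves no $\Pi_2$ sentences beyond those of primitive recursive arithmetic, and adding its own inconsistency to Peano Arithmetic (\pa) yields no new $\Pi_1$ theorems. In such a situation one speaks of \emph{$\Gamma$-conservativity}, where $\Gamma$ is the class of sentences concerned.

Conservativity is a statement about proofs, so \pa\ can reason about it. The general laws that \pa\ verifies form a modal logic, one for each $\Gamma$, which extends the provability logic \gl. H\'ajek and Montagna \cite{HM} determined this logic for $\Pi_1$. Ignatiev \cite{Ign} determined it for $\Pi_n$ with $n\geq2$ and for $\Sigma_n$ with $n\geq 3$. The two remaining cases, $\Sigma_1$ and $\Sigma_2$, are recorded as open in \cite{JJ,AB,BV}, and we know of no later solution. This paper solves the problem for $\Sigma_2$ (Theorem \ref{thm:main}).

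What makes this case hard is that the failure of a conservativity statement is itself a $\Sigma_2$ sentence. Thus $\Sigma_2$-conservativity is sensitive to which conservativity statements fail, and even to the order in which they fail.

Our method has parallels in the work of Goris and Joosten \cite{GJ}, who proved two series of interpretability principles sound in weak arithmetics. They use that a witness found outside a box is small inside it. They also trade an interpretability statement for a consequence of low complexity, which retains the essential information and survives the passage along an interpretation. Although \pa\ has no proper definable cuts, both parts of this idea have analogues here. In Section \ref{sec:series} we give each conservativity statement a surrogate that is simple enough to be carried along any other one; this leads to the axioms and to finite frames. In Section \ref{sec:complete} we embed those frames in arithmetic by controlling which witnesses are small.

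\section{Preliminaries}

We assume familiarity with the arithmetization of syntax \cite{HP} and with basic provability logic \cite{Boo}.

\subsection{Arithmetic}\label{sec:arith}

Throughout, $T$ is a $\Sigma_1$-sound theory in the language of arithmetic. It is given by a primitive recursive set of axioms which, verifiably in \pa, includes those of \pa. We fix a standard proof predicate for $T$. So \pa\ proves that each proof has a single conclusion and that each theorem has arbitrarily large proofs. In arithmetical formulas $\Box$ denotes provability in $T$, and $\Diamond$ abbreviates $\neg\Box\neg$. Variables occurring under $\Box$ stand for their numerals.

A $\Sigma_2$ sentence has the form $\exists a\,\forall b\ \xi(a,b)$ with $\xi\in\Delta_0$. There is a truth definition $\mathrm{Tr}$ for these sentences with $\pa\vdash\forall\gamma{\in}\Sigma_2\ \Box(\gamma\leftrightarrow\mathrm{Tr}(\gamma))$. Any formula built from $\Sigma_1$ formulas by connectives and bounded quantifiers is, by collection, equivalent in \pa\ both to a $\Sigma_2$ and to a $\Pi_2$ formula. We shall not distinguish between provably equivalent forms.

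For sentences $\alpha$ and $\beta$ we put
\[
\alpha\rhd\beta\ :=\ \forall\gamma{\in}\Sigma_2\ \big(\Box(\beta\to\gamma)\to\Box(\alpha\to\gamma)\big).
\]
A sentence $\gamma$ violating this implication is a \emph{counterexample} to $\alpha\rhd\beta$. By contraposition, \pa\ proves
\begin{equation}\label{eq:dual}
\alpha\rhd\beta\ \leftrightarrow\ \forall\pi{\in}\Pi_2\ \big(\Diamond(\alpha\wedge\pi)\to\Diamond(\beta\wedge\pi)\big).
\end{equation}
Note also that $\neg\alpha\rhd\bot$ is provably equivalent to $\Box\alpha$.

The \emph{defect} $\df(\alpha)$ of a sentence $\alpha$ is the least $T$-proof of an implication $\alpha\to\gamma$ where $\gamma$ is a false $\Sigma_2$ sentence. It is $\infty$ if there is no such proof. Using $\mathrm{Tr}$, this notion is definable in \pa. The following well-known form of reflection is our version of the principle called ``outside big, inside small'' in \cite{GJ}.

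\begin{lemma}\label{lem:small}
For every sentence $\alpha$ we have $\pa\vdash\forall q\ \Box\big(\alpha\to\df(\alpha)\geq q\big)$.
\end{lemma}

\begin{proof}
Reason in \pa\ by induction on $q$. It suffices to show $\Box(\alpha\to\df(\alpha)\neq q)$. If $q$ is not a proof of an implication $\alpha\to\gamma$ with $\gamma\in\Sigma_2$, this follows by provable $\Sigma_1$-completeness. If it is such a proof, then $T$ verifies this fact, and moreover $\Box(\alpha\to\mathrm{Tr}(\gamma))$.
\end{proof}

\subsection{The conservativity logic of a theory}

\emph{Modal formulas} are built from propositional variables with the Boolean connectives and the binary operator $\rhd$. We treat $\Box A$ as an abbreviation of $\neg A\rhd\bot$. The operator $\rhd$ binds more weakly than $\wedge$ and $\vee$, and more strongly than $\to$.

A \emph{realization} $*$ assigns arithmetical sentences to the variables. It commutes with the connectives, and $(A\rhd B)^*:=A^*\rhd B^*$.

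\begin{definition}
The \emph{logic of $\Sigma_2$-conservativity of $T$} is the set of modal formulas $F$ such that $T\vdash F^*$ for every realization $*$.
\end{definition}

\subsection{Modal conservativity logics}

A \emph{\gl-formula} is a formula whose only modality is a primitive $\Box$. Recall that \gl\ is decidable and is complete for finite transitive irreflexive Kripke models. We write $\Box^+E$ for $E\wedge\Box E$. We shall also need uniform interpolation.

\begin{theorem}[Shavrukov \cite{Sha}; see also Visser \cite{Vis}]\label{thm:ui}
Given a \gl-formula $E$ and variables $\vec q$, one can compute a \gl-formula $\exists\vec q\,E$ with the following properties. Its variables occur in $E$ and are not among $\vec q$. For every \gl-formula $G$ not containing $\vec q$,
\[
\gl\vdash E\to G\quad\Longleftrightarrow\quad\gl\vdash\exists\vec q\,E\to G.
\]
In particular, $\gl\vdash E\to\exists\vec q\,E$.
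\end{theorem}

Ignatiev's basic logic \cl\ extends \gl\ by the schemes
\[
\begin{array}{ll}
\Box(A\to B)\to A\rhd B, & (A\rhd B)\wedge(B\rhd C)\to A\rhd C,\\
A\rhd B\to(\Diamond A\to\Diamond B),\qquad & (A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C.
\end{array}
\]
All of them are clearly valid for $\Sigma_2$-conservativity. By \eqref{eq:dual}, any $\Pi_2$ side formula can be carried across $\rhd$. This validates
\[
\mathsf{Side}:\quad A\rhd B\to A\wedge P\rhd B\wedge P,\qquad\text{for $P$ of the form $C\rhd D$ or $\Diamond C$.}
\]
One might expect these schemes to be complete. However, there is more.

\begin{lemma}\label{lem:lin}
If $P$ and $Q$ are both of the form $C\rhd D$, then \pa\ proves all realizations of
\[
\mathsf{Lin}:\quad (A\rhd P\wedge\neg Q)\wedge(A\rhd\neg P\wedge Q)\to\Box\neg A.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ say that $Q^*$ has a counterexample $c$ while $P^*$ has no counterexample $\leq c$. Let $\gamma'$ say the same with $P$ and $Q$ interchanged. These are incompatible $\Sigma_2$ sentences. The first follows from $P^*\wedge\neg Q^*$ and the second from $\neg P^*\wedge Q^*$. So the antecedent yields $\Box(A^*\to\gamma\wedge\gamma')$.
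\end{proof}

\subsection{Relational semantics}

Our frames group the worlds into clusters. Informally, the worlds of a cluster agree on $\Sigma_1$ sentences, and a world of higher level satisfies more $\Sigma_2$ sentences.

\begin{definition}\label{def:frame}
A \emph{levelled frame} consists of
\begin{itemize}
\item a finite strict partial order $\la K,\sqsubset\ra$ of \emph{clusters}, and a number $L$;
\item a finite set $W$ of \emph{worlds}, each $x\in W$ having a cluster $c(x)\in K$ and a \emph{level} $\ell(x)\leq L$;
\item for each $k\in K$, a set $R_k\subseteq\{x\in W\mid k\sqsubset c(x)\}$;
\item for each $k\in K$ and $j\leq L$, a reflexive transitive relation $S_{k,j}$ on $R_k$.
\end{itemize}
We require:
\begin{enumerate}
\item if $k\sqsubset k'$, then $R_{k'}\subseteq R_k$;
\item if $xS_{k,j}y$, then $c(y)=c(x)$ and $\ell(y)\leq\ell(x)$;
\item if $k\sqsubset k'$, or if $k=k'$ and $j\leq j'$, then $S_{k',j'}\subseteq S_{k,j}$.
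\end{enumerate}
For a world $u$ we write $R_u:=R_{c(u)}$ and $S_u:=S_{c(u),\ell(u)}$. A \emph{levelled model} is a levelled frame with a valuation. Forcing is classical for the connectives, and
\[
u\Vdash A\rhd B\quad:\Longleftrightarrow\quad\forall x{\in}R_u\ \big(x\Vdash A\Rightarrow\exists y\ (xS_uy\text{ and }y\Vdash B)\big).
\]
\end{definition}

Thus $u\Vdash\Box A$ if and only if $A$ is forced throughout $R_u$. The same forcing clause can be used on frames without levels, which gives the following.

\begin{lemma}
The scheme $\mathsf{Lin}$ is not derivable in $\cl+\mathsf{Side}$.
\end{lemma}

\begin{proof}
Take worlds $w,x,y_1,y_2,z_1,\dots,z_4$. Let $w$ see all other worlds, let $x,y_1,y_2$ see the $z_i$, and let the $z_i$ see nothing. Each $S_u$ contains the identity on $R_u$. In addition we put $xS_wy_1$, $xS_wy_2$, $z_1S_{y_1}z_2$ and $z_3S_{y_2}z_4$.

This frame validates \cl. It validates $\mathsf{Side}$, because whenever $vS_uv'$ we have $R_v=R_{v'}$ and $S_v\subseteq S_{v'}$. Now let $p$ hold only at $x$, and $p_i$ only at $z_i$. Then $\mathsf{Lin}$ fails at $w$ for $A:=p$, $P:=p_1\rhd p_2$ and $Q:=p_3\rhd p_4$.
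\end{proof}

\section{A series of principles}\label{sec:series}

In this section we define a series of principles. We prove that they are arithmetically sound and that they derive every formula valid in levelled models.

\subsection{Histories and surrogates}

The proof of Lemma \ref{lem:lin} compares two counterexamples. In general we shall record the order in which $n$ given conservativity statements fail.

Fix $n$. A \emph{history} is a word over $\{0,\dots,n-1\}$ without repeated letters. We use variables $a_i,b_i,e_i,s_i$ for $i<n$, and a variable $q_g$ for each history $g$. The intended meaning of $e_i$ is $a_i\rhd b_i$. The variable $q_g$ says that $g$ lists the false $e_i$ in the order of their least counterexamples. The variable $s_i$ will be the surrogate of $e_i$.

\begin{definition}
A \emph{type} is a triple $\theta=\la v,g,\Lambda\ra$, where $v$ assigns truth values to the $a_i$ and $b_i$, where $g$ is a history, and where $\Lambda\subseteq\{0,\dots,n-1\}$. The number of types is denoted by $N$. The formula $[\theta]$ is the conjunction of $q_g$, the literals prescribed by $v$, the $s_i$ for $i\in\Lambda$, and the $\neg s_i$ for $i\notin\Lambda$.

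A \emph{description of depth $0$} is a type. A \emph{description of depth $d+1$} is a pair $\la\theta,X\ra$, where $\theta$ is a type and $X$ is a set of descriptions of depth $d$. We put $[\la\theta,X\ra]:=[\theta]\wedge\nabla X$, where
\[
\nabla X:=\bigwedge_{\delta\in X}\Diamond[\delta]\ \wedge\bigwedge_{\delta\notin X}\neg\Diamond[\delta]
\]
and $\delta$ ranges over the descriptions of depth $d$.
\end{definition}

We say that a description \emph{contains} $a_i$ or $b_i$ if its assignment $v$ makes this variable true. Descriptions of equal depth are preordered by
\[
\begin{array}{lll}
\la v',g',\Lambda'\ra\preceq\la v,g,\Lambda\ra&:\Longleftrightarrow& g'\text{ is a prefix of }g\text{, and }\Lambda'=\Lambda;\\
\la\theta',X'\ra\preceq\la\theta,X\ra&:\Longleftrightarrow&\theta'\preceq\theta\text{ and }X'=X.
\end{array}
\]
Prefixes need not be proper. A set $X$ of descriptions of equal depth is \emph{$i$-closed} if for every $\delta\in X$ containing $a_i$ there is some $\delta'\in X$ containing $b_i$ with $\delta'\preceq\delta$.

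Let $\mathsf H_n$ be the conjunction of the following \gl-formulas, for all $i<n$.
\begin{enumerate}
\item[(H1)] Exactly one $q_g$ holds. Moreover $q_g\to\neg e_i$ if $i$ occurs in $g$, and $q_g\to e_i$ if it does not.
\item[(H2)] $s_i\leftrightarrow\bigvee\{\nabla X\mid X\text{ is an $i$-closed set of descriptions of depth }N\}$.
\item[(H3)] $e_i\to s_i$.
\item[(H4)] $\neg e_i\to\bigvee_Y\Big(\bigwedge_{\theta\in Y}\Diamond[\theta]\ \wedge\ \bigwedge\{\neg e_j\mid Y\text{ is not $j$-closed}\}\Big)$.
\end{enumerate}
In (H4), $Y$ ranges over the sets of types in which some member contains $a_i$ and no member contains $b_i$.

By (H2) and (H3), the surrogate $s_i$ is a consequence of $e_i$ which is a Boolean combination of boxed formulas. It plays the part that the formulas $\mathcal H_k$ play in \cite{GJ}. Its definition is self-referential, because descriptions mention the surrogates. It remains to hide the auxiliary variables.

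\begin{definition}
Let $\mathsf C_n(\vec a,\vec b,\vec e\,):=\exists\vec q\,\vec s\ \Box^+\mathsf H_n$, in the sense of Theorem \ref{thm:ui}. The logic \clh\ has as axioms all modal formulas that are instances of axioms of \gl, and all formulas
\[
\mathsf C_n\big(A_0,\dots,A_{n-1},\ B_0,\dots,B_{n-1},\ A_0\rhd B_0,\dots,A_{n-1}\rhd B_{n-1}\big)\qquad(n\geq0).
\]
Its rules are modus ponens and necessitation.
\end{definition}

We can now state our result. Its proof takes up the rest of this section and the next.

\begin{theorem}\label{thm:main}
Let $T$ be as in Section \ref{sec:arith}. For every modal formula $F$ the following are equivalent:
\begin{enumerate}
\item $\clh\vdash F$;
\item $T\vdash F^*$ for every realization $*$;
\item $F$ is forced at every world of every levelled model.
\end{enumerate}
Moreover, the set of these formulas is decidable.
\end{theorem}

\subsection{Arithmetical soundness}

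Fix sentences $\alpha_i,\beta_i$ for $i<n$. We interpret the variables of $\mathsf H_n$ in arithmetic, reading $\Box$ as provability in $T$. We put $a_i^*:=\alpha_i$, $b_i^*:=\beta_i$ and $e_i^*:=\alpha_i\rhd\beta_i$.

Within \pa, let $c_i$ be the least counterexample to $e_i^*$, if there is one. The \emph{actual history} lists the indices $i$ for which $e_i^*$ fails, in the lexicographic order of the pairs $\la c_i,i\ra$. Let $q_g^*$ say that the actual history is $g$. Then \pa\ proves (H1).

On the right of (H2) the variables $s_j$ occur only under $\Box$. So the simultaneous diagonal lemma gives sentences $s_i^*$ for which \pa\ proves (H2). Each $s_i^*$ is then equivalent to a Boolean combination of $\Sigma_1$ sentences.

\begin{lemma}\label{lem:pitwo}
For each description $\delta$, the sentence $\bigvee_{\delta'\preceq\delta}[\delta']^*$ is equivalent in \pa\ to a $\Pi_2$ sentence.
\end{lemma}

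\begin{proof}
Being a counterexample to $e_i^*$ is a Boolean combination of $\Sigma_1$ conditions. Consider, for a nonempty history $f$, the statement that $f$ is a prefix of the actual history. It says that the letters of $f$ have least counterexamples, that these come in the right order, and that no other index precedes the last letter of $f$. After the initial existential quantifiers, only bounded quantifiers over counterexamples are needed. So this statement is $\Sigma_2$.

Let $g$ be the history of $\delta$. The actual history is a prefix of $g$ if and only if, for each $f$ that is not a prefix of $g$, the word $f$ is not a prefix of the actual history. This is a $\Pi_2$ condition. The disjunction in the lemma is equivalent to the conjunction of this condition with literals in the $s_i^*$ and, if $\delta=\la\theta,X\ra$, with $(\nabla X)^*$. These further conjuncts are Boolean combinations of $\Sigma_1$ sentences.
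\end{proof}

\begin{lemma}\label{lem:closed}
Fix $d$ and $j<n$. Then \pa\ proves: if $e_j^*$ holds and $\pi$ is a $\Pi_2$ sentence, then
\[
X^d_\pi:=\{\delta\text{ of depth }d\mid\Diamond([\delta]^*\wedge\pi)\}
\]
is $j$-closed.
\end{lemma}

\begin{proof}
Reason in \pa, and let $\delta\in X^d_\pi$ contain $a_j$. By Lemma \ref{lem:pitwo} we may regard $\pi':=\pi\wedge\bigvee_{\delta'\preceq\delta}[\delta']^*$ as a $\Pi_2$ sentence. We have $\Diamond(\alpha_j\wedge\pi')$, so \eqref{eq:dual} gives $\Diamond(\beta_j\wedge\pi')$. Hence $\Diamond(\beta_j\wedge\pi\wedge[\delta']^*)$ for some $\delta'\preceq\delta$. This $\delta'$ lies in $X^d_\pi$ and contains $b_j$.
\end{proof}

\begin{theorem}\label{thm:sound}
If $\clh\vdash F$, then $\pa\vdash F^*$ for every realization $*$.
\end{theorem}

\begin{proof}
We first show $\pa\vdash\mathsf H_n^*$ for the interpretation just described. Only (H3) and (H4) remain, and we reason in \pa.

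The sentence $(\nabla X^N_\top)^*$ holds by the definition of $X^N_\top$. If $e_i^*$ holds, this set is $i$-closed by Lemma \ref{lem:closed}, and so $s_i^*$ holds. This gives (H3).

If $e_i^*$ fails, take $\pi\in\Pi_2$ with $\Diamond(\alpha_i\wedge\pi)$ and $\neg\Diamond(\beta_i\wedge\pi)$, and let $Y:=X^0_\pi$. Since $T$ proves that some type holds, some member of $Y$ contains $a_i$. No member contains $b_i$, and all members are consistent. By Lemma \ref{lem:closed}, $Y$ is $j$-closed whenever $e_j^*$ holds. This gives (H4).

Thus \pa\ proves $(\Box^+\mathsf H_n)^*$, and by the soundness of \gl\ it proves $\mathsf C_n^*$. The sentences $\alpha_i,\beta_i$ were arbitrary, and the defined modal $\Box$ is realized as provability up to provable equivalence. So all axioms of \clh\ are sound, and the rules preserve soundness as usual.
\end{proof}

\subsection{Modal completeness}

Fix a modal formula $F$, and let $A_i\rhd B_i$, for $i<n$, be all its subformulas with main connective $\rhd$. We may assume that no variable of $\mathsf H_n$ occurs in $F$. For a subformula $C$ of $F$, let $C^\sharp$ result from $C$ by replacing each maximal occurrence of a formula $A_i\rhd B_i$ by $e_i$. Define the \gl-formulas
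\[
\mathsf D:=\bigwedge_{i<n}\big((a_i\leftrightarrow A_i^\sharp)\wedge(b_i\leftrightarrow B_i^\sharp)\big),\qquad
F^\dagger:=\Box^+\mathsf H_n\to(\Box^+\mathsf D\to F^\sharp).
\]

\begin{lemma}\label{lem:dagger}
If $\gl\vdash F^\dagger$, then $\clh\vdash F$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ui} we have $\gl\vdash\mathsf C_n\to(\Box^+\mathsf D\to F^\sharp)$. Substitute $A_i$ for $a_i$, $B_i$ for $b_i$, and $A_i\rhd B_i$ for $e_i$. Then $\mathsf C_n$ becomes an axiom, $\mathsf D$ becomes a tautology, and $F^\sharp$ becomes $F$.
\end{proof}

Now suppose that $\gl\nvdash F^\dagger$. Then there is a finite transitive irreflexive Kripke model $\mathcal M$ in which $\mathsf H_n$ and $\mathsf D$ hold everywhere, and $F^\sharp$ fails at some point $w_0$. We shall turn $\mathcal M$ into a levelled model. We call the elements of $\mathcal M$ \emph{points}, and write $x\up$ for the set of successors of $x$.

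By (H1), each point $x$ satisfies exactly one description of each depth. Its type is denoted by $\tp(x)$. The description of depth $d+1$ of $x$ consists of $\tp(x)$ and the set of descriptions of depth $d$ of its successors. By induction on $d$, it determines the description of depth $d$ of $x$.

For sets of points, let $U\subseteq_dV$ mean that each point of $U$ has the same description of depth $d$ as some point of $V$. This relation is transitive, and $U\subseteq_{d+1}V$ implies $U\subseteq_dV$.

The \emph{rank} $\rk(x)$ is the number of types occurring in $x\up$, so $\rk(x)\leq N$. We shall use the following observation.
\begin{equation}\label{eq:rank}
\text{Each type occurring in $x\up$ occurs at some $y\in x\up$ with $\rk(y)<\rk(x)$.}
\end{equation}
Indeed, take $y$ maximal among the points of that type in $x\up$. Then $y\up\subseteq x\up$, and the type does not occur in $y\up$.

\paragraph{The clusters.}
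We build a tree of clusters. Each cluster $k$ has a number $r(k)$ and a set $M_k$ of points of rank at most $r(k)$. The root has $r(k)=N$ and $M_k=\{w_0\}$.

Given $k$, we add a child $k'$ for each $w\in M_k$ and each $i$ such that $e_i$ is false at $w$. Choose a set $Y$ whose disjunct in (H4) holds at $w$, and a type $\theta\in Y$ containing $a_i$. As $\theta$ occurs in $w\up$, we have $r(k)\geq\rk(w)\geq1$. We put
\begin{gather*}
r(k'):=r(k)-1,\qquad w(k'):=w,\qquad Y(k'):=Y,\\
M_{k'}:=\{y\mid\tp(y)\preceq\theta,\ \ \rk(y)\leq r(k'),\ \ y\up\subseteq_{r(k')}w\up\}.
\end{gather*}
The tree is finite. In each $M_k$, all points agree on the surrogates $s_j$, and their histories are prefixes of a single word.

\paragraph{The worlds and relations.}
The worlds are the pairs $\la k,x\ra$ with $x\in M_k$. Such a world has cluster $k$ and takes its valuation from $x$. Its level is the length $\ell(x)$ of the history of $x$, and we put $L:=n$.

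If $k$ is a proper ancestor of $k'$, written $k\sqsubset k'$, let $w(k,k'):=w(k'')$, where $k''$ is the child of $k$ on the path to $k'$. Note that $w(k,k')\in M_k$. We put
\[
\la k',y\ra\in R_k\quad:\Longleftrightarrow\quad k\sqsubset k'\ \text{ and }\ \{y\}\subseteq_{r(k')+1}w(k,k')\up.
\]
For $\la k',y\ra$ and $\la k',z\ra$ in $R_k$, we let $\la k',y\ra\,S_{k,j}\,\la k',z\ra$ hold if $\ell(z)\leq\ell(y)$ and
\begin{equation}\label{eq:special}
\text{if $k'$ is a child of $k$, $\ j\geq\ell(w(k'))$ and $\tp(y)\in Y(k')$, then $\tp(z)\in Y(k')$.}
\end{equation}

\begin{lemma}
This is a levelled model.
\end{lemma}

\begin{proof}
The relations $S_{k,j}$ are reflexive and transitive, and they satisfy condition 2 of Definition \ref{def:frame}.

For condition 1 it suffices to show $R_{k''}\subseteq R_k$ when $k''$ is a child of $k$. Let $\la k',y\ra\in R_{k''}$. Since $w(k'',k')\in M_{k''}$, we have
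\[
\{y\}\ \subseteq_{r(k')+1}\ w(k'',k')\up\ \subseteq_{r(k'')}\ w(k'')\up.
\]
Now $r(k'')\geq r(k')+1$ and $w(k'')=w(k,k')$, so $\la k',y\ra\in R_k$.

For condition 3, note that \eqref{eq:special} only becomes stronger as $j$ grows. Further, if $k\sqsubset k''$, no world of $R_{k''}$ lies in a child of $k$. So \eqref{eq:special} for $k$ imposes nothing on such worlds.
\end{proof}

The next lemma is where the surrogates are needed. The successors of a cluster are supplied by different points, and they have to respect the conservativity statements of all its worlds at once.

\begin{lemma}\label{lem:true}
Let $u=\la k,x\ra$ be a world with $e_i$ true at $x$. Let $\la k',y\ra\in R_k$ with $a_i$ true at $y$. Then there is a point $z$ satisfying $b_i$ such that $\la k',y\ra\,S_u\,\la k',z\ra$.
\end{lemma}

\begin{proof}
Put $w:=w(k,k')$ and $r:=r(k')$, so that $r\leq N-1$. We distinguish two cases.

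Suppose first that $k'$ is a child of $k$, that $\ell(x)\geq\ell(w)$, and that $\tp(y)\in Y(k')$. Then the history of $w$ is a prefix of that of $x$. By (H1), $e_i$ is true at $w$, and so by the choice of $Y(k')$ this set is $i$-closed. Take $\theta'\in Y(k')$ containing $b_i$ with $\theta'\preceq\tp(y)$. This type occurs in $w\up$, so by \eqref{eq:rank} it is the type of some $z\in w\up$ with $\rk(z)\leq r$. As $z\up\subseteq w\up$, we have $z\in M_{k'}$. Clearly $\la k',z\ra\in R_k$ and $\ell(z)\leq\ell(y)$, and \eqref{eq:special} holds.

Otherwise \eqref{eq:special} imposes nothing. By (H3), $s_i$ is true at $x$, and hence at $w$, since both points lie in $M_k$. Choose $y'\in w\up$ with the same description of depth $r+1$ as $y$. By (H2) at $w$, there is some $z\in w\up$ satisfying $b_i$ whose description of depth $N$ is $\preceq$ that of $y'$.

Thus $\tp(z)\preceq\tp(y)$. Moreover, the same descriptions of depth $r$ occur in $z\up$, in $y'\up$ and in $y\up$. In particular $\rk(z)=\rk(y)$. So $z$ inherits from $y$ all three conditions defining $M_{k'}$. Again $\la k',z\ra\in R_k$ and $\ell(z)\leq\ell(y)$.
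\end{proof}

\begin{theorem}\label{thm:modal}
If $\gl\nvdash F^\dagger$, then $F$ fails at a world of a levelled model.
\end{theorem}

\begin{proof}
We show by induction on the subformulas $C$ of $F$ that $\la k,x\ra\Vdash C$ if and only if $C^\sharp$ is true at $x$. Only the case $C=A_i\rhd B_i$ needs attention. By the induction hypothesis and $\mathsf D$, the formulas $A_i$ and $B_i$ are forced exactly where $a_i$ and $b_i$ are true.

If $e_i$ is true at $x$, then $u:=\la k,x\ra$ forces $C$ by Lemma \ref{lem:true}.

If $e_i$ is false at $x$, let $k'$ be the child of $k$ introduced for $x$ and $i$, with its type $\theta$. By \eqref{eq:rank} there is some $y\in x\up$ of type $\theta$ with $\rk(y)\leq r(k')$. Then $\la k',y\ra$ is a world in $R_k$ that forces $A_i$. By \eqref{eq:special}, all its $S_u$-successors have their types in $Y(k')$, so none of them forces $B_i$. Hence $u\nVdash C$.

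It follows that $F$ fails at the world of the root cluster.
\end{proof}

\section{Arithmetical completeness}\label{sec:complete}

In this section we embed a given levelled model into arithmetic. As in Solovay's proof \cite{Sol}, a primitive recursive function climbs through the clusters. The world within the final cluster is then selected by comparing defects with certain thresholds. The thresholds are arranged to be large or small from the viewpoint of an earlier world, according to the level of that world.

Fix a levelled model, in the notation of Definition \ref{def:frame}. We add a new cluster $o$ below all others, with a single world $0$ of level $0$. We put $R_o:=W$, and let $xS_{o,j}y$ hold if $c(x)=c(y)$ and $\ell(y)\leq\ell(x)$. The frame conditions are preserved.

We shall define a sentence $\lambda_y$ for each $y\in W\cup\{0\}$, and we write $\df(y)$ for $\df(\lambda_y)$. All definitions below are made in \pa. They refer to the G\"odel numbers of the $\lambda_y$ and of the formula defining the function $h$. This circularity is resolved by the diagonal lemma in the usual way.

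\subsection{Runs and clocks}

A \emph{run} is a sequence $\sigma=\la\la x_1,t_1\ra,\dots,\la x_d,t_d\ra\ra$, possibly empty, with the following properties. Putting $x_0:=0$, we have $x_s\in R_{c(x_{s-1})}$ for $1\leq s\leq d$. Each $t_s$ is a function from $\{0,\dots,L\}$ to numbers. We put $\tops(\sigma):=x_d$. Since the clusters of a run strictly increase, $d\leq|K|$.

For worlds $y,z$ we define the \emph{threshold}
\[
\thr_\sigma(y,z):=\max\{t_s(j)\mid1\leq s\leq d,\ \ j\leq L,\ \ y\,S_{c(x_{s-1}),j}\,z\},
\]
where $\max\emptyset=0$. A world $y$ is \emph{$\sigma$-suspect} if
\[
\df(y)<\thr_\sigma(\tops(\sigma),y).
\]
Such a world lies in the cluster of $\tops(\sigma)$, and its level is at most that of $\tops(\sigma)$.

The \emph{outcome} $\out(\sigma)$ is $\tops(\sigma)$ if there are no $\sigma$-suspect worlds. Otherwise we take the suspect worlds of least level, and $\out(\sigma)$ is the one among them with the least defect. Ties are broken by a fixed ordering of the worlds.

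For $j\leq L$, let $\Gamma(\sigma,j)$ be the finite set of $\Sigma_2$ sentences $\gamma$ such that, for some $y$ with $\ell(y)\leq j$, the implication $\lambda_y\to\gamma$ has a proof below $\thr_\sigma(\tops(\sigma),y)$. If $\ell(\tops(\sigma))\leq j$, we add a fixed refutable $\Sigma_2$ sentence to this set. By the definition of the outcome,
\begin{equation}\label{eq:level}
\ell(\out(\sigma))>j\quad\Longleftrightarrow\quad\text{all sentences in $\Gamma(\sigma,j)$ are true.}
\end{equation}

We approximate the right-hand side. Let $\clock(\sigma,j,p)$ be the least $m\leq p$ such that every sentence $\exists a\forall b\,\xi(a,b)$ in $\Gamma(\sigma,j)$ satisfies $\exists a{\leq}m\,\forall b{\leq}p\ \xi(a,b)$. If there is no such $m$, the value is $p$. This function is primitive recursive.

\begin{lemma}\label{lem:clock}
\pa\ proves the following for all runs $\sigma$.
\begin{enumerate}
\item $\thr_\sigma(x,z)\geq\min\big(\thr_\sigma(x,y),\thr_\sigma(y,z)\big)$.
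\item $\clock(\sigma,j,p)$ is non-decreasing in $p$.
\item $\clock(\sigma,j,p)$ is bounded as a function of $p$ if and only if $\ell(\out(\sigma))>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1 we may assume that both thresholds on the right are positive. Each is then attained at one of the relations $S_{c(x_{s-1}),j}$. These relations are transitive and form a chain under inclusion. The larger of the two contains both $\la x,y\ra$ and $\la y,z\ra$, and hence $\la x,z\ra$.

Item 2 holds because the condition on $m$ becomes stronger as $p$ grows.

For 3 we use \eqref{eq:level} and collection. If all sentences in $\Gamma(\sigma,j)$ are true, a common bound on witnesses for them bounds the clock. If one of them is false, then for each $q$ there is some $p\geq q$ bounding counterexamples $b$ for all $a<q$. For this $p$ the clock is at least $q$.
\end{proof}

\subsection{The Solovay function}

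We define a function $h$ from numbers to runs, such that $h(p+1)$ always extends $h(p)$. As runs have bounded length, \pa\ proves that $h$ has a limit. For a run $\sigma$, a world $x$, and numbers $j\leq L$ and $m$, let $\pi(\sigma,x,j,m)$ be the sentence
\[
\exists p\,\exists t\ \big(h(p)=\sigma^\frown\la x,t\ra\wedge\forall i{<}j\ t(i)\leq m\big)\ \wedge\ \forall p\ \ \mathrm{length}(h(p))\leq\mathrm{length}(\sigma)+1.
\]
It says that $h$ makes exactly one more move after $\sigma$, that this move is to $x$, and that it records values at most $m$ for the levels below $j$. It is a conjunction of a $\Sigma_1$ and a $\Pi_1$ sentence, and so it is $\Pi_2$.

Let $h(0)$ be the empty run. Suppose that $h(p)=\sigma$, and put $t(i):=\clock(\sigma,i,p)$ for $i\leq L$. We set
\[
h(p+1):=\sigma^\frown\la x,t\ra
\]
if $p$ is a proof of a sentence $\neg\big(\lambda_x\wedge\pi(\sigma,x,j,m)\big)$, where $x\in R_{c(\tops(\sigma))}$ and $t(i)\leq m$ for all $i<j$. Otherwise $h(p+1):=\sigma$. Finally,
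\[
\lambda_y\ :\leftrightarrow\ \out(\lim h)=y.
\]
So \pa\ proves that exactly one $\lambda_y$ holds, and that $\lambda_0$ holds if and only if $h$ never moves.

\begin{lemma}\label{lem:solovay}
Let $u\in W$. Then $\pa+\lambda_u$ proves each of the following.
\begin{enumerate}
\item $\Box\bigvee_{y\in R_u}\lambda_y$.
\item $\lambda_y\rhd\lambda_z$, whenever $yS_uz$.
\item $\exists\pi{\in}\Pi_2\ \Big(\Diamond(\lambda_x\wedge\pi)\wedge\Box\big(\pi\to\bigvee_{xS_uy}\lambda_y\big)\Big)$, whenever $x\in R_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k:=c(u)$ and $j:=\ell(u)$, and reason in $\pa+\lambda_u$. Let $\sigma=\la\la x_1,t_1\ra,\dots,\la x_d,t_d\ra\ra$ be the limit of $h$. Then $d\geq1$ and $c(x_d)=k$. Let $q_0$ be the largest of the values $t_s(i)$ recorded in $\sigma$.

When reasoning inside $\Box$, we write $\tau$ for the limit of $h$. By provable $\Sigma_1$-completeness $\tau$ extends $\sigma$, and we denote its further entries by $\la x_s,t_s\ra$ with $s>d$. Lemma \ref{lem:small} gives, for every number $q$ chosen outside the box,
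\begin{equation}\label{eq:large}
\Box\Big(\text{if $y=\out(\tau)$ is $\tau$-suspect, then }q\leq\df(y)<\thr_\tau(\tops(\tau),y)\Big).
\end{equation}

\emph{Item 1.} The last move of $\sigma$ was caused by a proof of $\neg(\lambda_{x_d}\wedge\pi_0)$, where $\pi_0$ is a sentence that provably follows from $\lim h=\sigma$. Reason inside $\Box$, and let $y:=\out(\tau)$.

Suppose that $\tau=\sigma$. Then all thresholds are at most $q_0$, so $y$ is not suspect by \eqref{eq:large}. Thus $y=x_d$, and $\lambda_{x_d}\wedge\pi_0$ holds, which is refuted. So $\tau$ properly extends $\sigma$, and $\tops(\tau)\in R_k$.

If $y=\tops(\tau)$, we are done. Otherwise $y$ is suspect, and by \eqref{eq:large} the threshold $\thr_\tau(\tops(\tau),y)$ exceeds $q_0$. It is therefore attained at some $s>d$. Hence $y\in R_{c(x_{s-1})}\subseteq R_k$.

\emph{Item 2.} Let $\gamma\in\Sigma_2$, and suppose that $\lambda_z\to\gamma$ has a proof below $q$. We have $\ell(\out(\sigma))=j$. So by Lemma \ref{lem:clock} there is some $p$ with $h(p)=\sigma$ and $\clock(\sigma,j,p)\geq q$. These two facts are also available inside $\Box$.

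Reason there, and assume $\lambda_y\wedge\neg\gamma$. Then $\df(z)<q$. Since $y\in R_k$, the run $\tau$ properly extends $\sigma$. The move leaving $\sigma$ is made at a step $\geq p$, so $t_{d+1}(j)\geq q$ by the monotonicity of the clock. As $yS_{k,j}z$, we obtain
\[
\thr_\tau(y,z)\geq q>\df(z).
\]

If there were no suspect worlds, we would have $y=\tops(\tau)$, and the displayed inequality would make $z$ suspect. So there are suspect worlds, and $y$ is one of them. By \eqref{eq:large} we have $q\leq\df(y)<\thr_\tau(\tops(\tau),y)$. Item 1 of Lemma \ref{lem:clock} now gives $\thr_\tau(\tops(\tau),z)\geq q$, so $z$ is suspect too. But $\ell(z)\leq\ell(y)$ and $\df(z)<\df(y)$, which contradicts $y=\out(\tau)$.

We have shown $\Box(\lambda_y\to\gamma)$, as required.

\emph{Item 3.} By Lemma \ref{lem:clock} there is some $m$ with $\clock(\sigma,i,p)\leq m$ for all $i<j$ and all $p$. Let $\pi:=\pi(\sigma,x,j,m)$. If $\neg(\lambda_x\wedge\pi)$ were provable, it would have a proof $p$ so large that $h(p)=\sigma$. Then $h$ would move at step $p$, although $\sigma$ is its limit. Hence $\Diamond(\lambda_x\wedge\pi)$.

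Now reason inside $\Box$ and assume $\pi$. Then $\tau=\sigma^\frown\la x,t_{d+1}\ra$, with $t_{d+1}(i)\leq m$ for $i<j$. Let $y:=\out(\tau)$. If $y=x$, then $xS_uy$ by reflexivity. Otherwise $y$ is suspect, and by \eqref{eq:large} the threshold $\thr_\tau(x,y)$ exceeds both $q_0$ and $m$. So it is a value $t_{d+1}(i)$ with $i\geq j$ and $xS_{k,i}y$. Since $S_{k,i}\subseteq S_{k,j}$, we again have $xS_uy$.
\end{proof}

\subsection{The embedding}

Define a realization by $p^*:=\bigvee\{\lambda_x\mid x\in W,\ x\Vdash p\}$.

\begin{lemma}\label{lem:truth}
Let $u\in W$. If $u\Vdash A$, then $\pa\vdash\lambda_u\to A^*$. If $u\nVdash A$, then $\pa\vdash\lambda_u\to\neg A^*$.
\end{lemma}

\begin{proof}
We use induction on $A$. Variables and connectives are immediate, so let $A=B\rhd C$ and reason in $\pa+\lambda_u$.

Suppose that $u\Vdash A$. By item 1 of Lemma \ref{lem:solovay} and the induction hypothesis, $B^*$ provably implies the disjunction of the $\lambda_y$ with $y\in R_u$ and $y\Vdash B$. For each such $y$ there is some $z\Vdash C$ with $yS_uz$. Item 2 gives $\lambda_y\rhd\lambda_z$, and the induction hypothesis gives $\Box(\lambda_z\to C^*)$. Together these yield $B^*\rhd C^*$.

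Suppose that $u\nVdash A$. Take $x\in R_u$ forcing $B$ such that no $y$ with $xS_uy$ forces $C$. Item 3 and the induction hypothesis give some $\pi\in\Pi_2$ with $\Diamond(B^*\wedge\pi)$ and $\Box(\pi\to\neg C^*)$. By \eqref{eq:dual}, $B^*\rhd C^*$ fails.
\end{proof}

\begin{theorem}\label{thm:complete}
If $F$ fails at a world of a levelled model, then $T\nvdash F^*$ for some realization $*$.
\end{theorem}

\begin{proof}
Use the realization just defined. We claim that in the standard model $h$ never moves. If it did, $T$ would prove this, and so $T\vdash\bigvee_{u\in W}\lambda_u$. Every $u\in W$ forces $\Box^{|K|}\bot$. By Lemma \ref{lem:truth}, $T$ would then prove $\Box^{|K|}\bot$, which is impossible by repeated use of $\Sigma_1$-soundness.

Let $u\nVdash F$, and suppose that $T\vdash F^*$. Lemma \ref{lem:truth} gives $T\vdash\neg\lambda_u$. So $T$ proves $\neg\big(\lambda_u\wedge\pi(\la\,\ra,u,0,0)\big)$. Any proof of this sentence makes $h$ move, a contradiction.
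\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:sound} shows that 1 implies 2, and Theorem \ref{thm:complete} shows that 2 implies 3. By Theorem \ref{thm:modal}, 3 implies $\gl\vdash F^\dagger$, and by Lemma \ref{lem:dagger} this implies 1. So all three conditions are equivalent to $\gl\vdash F^\dagger$. Since $F^\dagger$ is computable from $F$ and \gl\ is decidable, they are decidable.
\end{proof}

\section{On the logics of partial conservativity}

The logic of $\Pi_1$-conservativity of \pa\ is $\mathbf{ILM}$ \cite{HM}, which is also its interpretability logic \cite{Ber,Sha88}. The work closest to ours is that of Ignatiev \cite{Ign}, who introduced \cl\ and treated the classes above $\Pi_1$ other than $\Sigma_2$. For $n\geq3$, conservativity statements and their negations can both be carried across $\rhd$ as side formulas. For $\Sigma_2$ only the statements themselves can, and their failures accumulate along a linear order. The levels in our frames describe this order.

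Besides the parallels with \cite{GJ}, several of our ingredients have earlier sources. Making a sentence conservative by checking its consequences with short proofs goes back to Guaspari \cite{Gua} and was developed by Lindstr\"om \cite{Lin}. Comparing the sizes of proofs within a Solovay construction is familiar from \cite{Ber} and from Japaridze's work (see \cite{JJ}). Our histories are a $\Sigma_2$ analogue of the witness comparisons of Guaspari and Solovay \cite{GS}. Playing the depth of descriptions against the number of visible types resembles Visser's proof of uniform interpolation \cite{Vis}.

The principles $\mathsf C_n$ can be computed from $n$, but they are far from short, and our decision procedure is far from efficient. We do not know whether finitely many schemes suffice to axiomatize \clh, nor what its complexity is.

The logic of $\Sigma_1$-conservativity is now the only one in the arithmetical hierarchy that remains unknown, and we have not determined it. By a result of Smory\'nski (see \cite{Lin}), the consistency statement of a consistent extension of \pa\ is $\Sigma_1$-conservative over that extension exactly when the extension is $\Sigma_1$-sound. So in that case the formula $\top\rhd\Diamond\top$ speaks about soundness. We expect that histories and surrogates will remain useful there, but that frames of finite height will no longer be enough.

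\begin{thebibliography}{99}

\bibitem{AB} S.~N. Artemov and L.~D. Beklemishev. Provability logic. In \emph{Handbook of Philosophical Logic}, 2nd edition, volume 13. Springer, 2005.

\bibitem{BV} L.~D. Beklemishev and A.~Visser. Problems in the logic of provability. In \emph{Mathematical Problems from Applied Logic I}. Springer, 2006.

\bibitem{Ber} A.~Berarducci. The interpretability logic of Peano arithmetic. \emph{Journal of Symbolic Logic}, 55:1059--1089, 1990.

\bibitem{Boo} G.~Boolos. \emph{The Logic of Provability}. Cambridge University Press, 1993.

\bibitem{GJ} E.~Goris and J.~J. Joosten. Two series of formalized interpretability principles for weak systems of arithmetic. arXiv preprint, March 2015.

\bibitem{Gua} D.~Guaspari. Partially conservative extensions of arithmetic. \emph{Transactions of the American Mathematical Society}, 254:47--68, 1979.

\bibitem{GS} D.~Guaspari and R.~M. Solovay. Rosser sentences. \emph{Annals of Mathematical Logic}, 16:81--99, 1979.

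\bibitem{HM} P.~H\'ajek and F.~Montagna. The logic of $\Pi_1$-conservativity. \emph{Archive for Mathematical Logic}, 30:113--123, 1990.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Ign} K.~N. Ignatiev. Partial conservativity and modal logics. ITLI Prepublication Series X-91-04, University of Amsterdam, 1991.

\bibitem{JJ} G.~Japaridze and D.~de~Jongh. The logic of provability. In \emph{Handbook of Proof Theory}. Elsevier, 1998.

\bibitem{Lin} P.~Lindstr\"om. \emph{Aspects of Incompleteness}. Lecture Notes in Logic 10. Springer, 1997.

\bibitem{Sha88} V.~Yu. Shavrukov. The logic of relative interpretability over Peano arithmetic. Preprint, Steklov Mathematical Institute, Moscow, 1988. In Russian.

\bibitem{Sha} V.~Yu. Shavrukov. Subalgebras of diagonalizable algebras of theories containing arithmetic. \emph{Dissertationes Mathematicae}, 323, 1993.

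\bibitem{Sol} R.~M. Solovay. Provability interpretations of modal logic. \emph{Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem{Vis} A.~Visser. Uniform interpolation and layered bisimulation. In \emph{G\"odel '96}, Lecture Notes in Logic 6. Springer, 1996.

\end{thebibliography}

\end{document}
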